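\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sG{\mathsf G}\def\sL{\mathsf L}\def\sN{\mathsf N}
\def\sS{\mathsf S}\def\sZ{\mathsf Z}
\def\hG{\hat{\mathsf G}}\def\tG{\tilde{\mathsf G}}\def\hL{\hat{\mathsf L}}
\def\mC{\mathbb C}\def\mX{\mathbb X}\def\mP{\mathbb P}\def\mL{\mathbb L}
\def\bA{\mathbf A}\def\cD{\mathscr D}\def\cR{\mathscr R}\def\cT{\mathscr T}
\def\kS{\mathcal S}\def\kK{\mathcal K}\def\kG{\mathcal G}
\def\gl{\mathrm{GL}}\def\hgl{\widehat{\mathrm{GL}}}\def\op{^{\mathrm{op}}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
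\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cells, moduli and representations of linear groups]
{Cells, moduli and representations of linear groups\\ over finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the unitary dual of a linear group over an arbitrary finite dimensional complex algebra. It has a finite partition into locally closed pieces built from algebraic varieties and duals of full linear groups. One piece is open and carries the Plancherel measure. It is the product of duals of full linear groups and a space of configurations of points, labelled by characters of $\mC^\times$, on explicit unirational varieties. This extends a theorem of Bekkert, Drozd and Futorny on Euclidean algebras. For tubular algebras we show that one rational curve still suffices.
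\end{abstract}
\maketitle

\section*{Introduction}

Let $\bA$ be a finite dimensional algebra over $\mC$ and $P$ a finitely generated projective $\bA$-module. The \emph{linear group} $\sG=\gl(P,\bA)=\Aut_\bA P$ is algebraic, hence of type~I, and as a rule it is neither reductive nor solvable. We study its unitary dual $\hG$, with the Fell topology and the class of the Plancherel measure $\mu_\sG$. A subset of $\hG$ will be called \emph{fat} if it is open and its complement is $\mu_\sG$-null. Such a set meets the reduced dual in a dense subset. We write $\hgl(d)$ for the dual of $\gl(d,\mC)$, and $\mX^{(m)}$ for the space of $m$-tuples of distinct points of $\mX$.

Fat subsets of the form $\prod_i\hgl(d_i)$ were found by Li Sun Gen for block triangular groups (see the account in \cite{bdf}), and by Drozd \cite{dr} for \emph{Dynkinian} algebras, that is, algebras derived equivalent to a Dynkin quiver. Timoshin treated the types $\tilde{\mathrm A}_1$ and $\tilde{\mathrm A}_2$ (see \cite{ti}), where a further factor appears. Bekkert, Drozd and Futorny \cite{bdf} covered all \emph{Euclidean} algebras, those derived equivalent to an extended Dynkin quiver. Their further factor is built from $\mX^{(m)}$ for a cofinite set $\mX\subseteq\mP^1$. These proofs are inductions inside a class of algebras whose modules can be classified. We know of no extension to a wider class.

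In another direction, Duflo \cite{du} parametrized the dual of any algebraic group, as a set, by orbits of linear forms ``of unipotent type'' together with representations of reductive groups. For nilpotent groups, finite stratifications of the dual as a topological space are also well known (see \cite{bb}).

We remove every hypothesis on $\bA$ from the theorem of \cite{bdf}, and we also describe the complement of the fat set. For an algebra $E$, let $\ind E$ be the minimal dimension of a stabilizer of the coadjoint action of $E^\times$ on $E^*$. Let $\mX(E)$ be a smooth model of the rational quotient of the hyperplane $\{\xi\in E^*\mid\xi(1)=0\}$ by $E^\times$. It is a unirational variety of dimension $\ind E-1$. The main result is the following (Theorem~\ref{t61}).

\begin{mainA}
Let $\sG=\gl(P,\bA)$, where $\bA$ is any finite dimensional $\mC$-algebra.
\begin{enumerate}
\item $\hG$ is a finite disjoint union of locally closed subsets, each homeomorphic to a space $\big(Y\times\prod_i\hgl(d_i)\big)/\Gamma$. Here $Y$ is a smooth variety, and $\Gamma$ is a product of symmetric groups that acts freely on $Y$ and permutes the other factors.
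\item One of these subsets, $\tG$, is fat, and
\[
\tG\simeq\prod_{i=1}^s\hgl(d_i)\times
\Big(Y\times\prod_{j=1}^t\hgl(1)^{m_j}\Big)\Big/\prod_{j=1}^t\sS_{m_j},
\]
where $Y$ is a dense Zariski open symmetric subset of $\prod_j\mX_j^{(m_j)}$. The class of $\mu_\sG$ is the image of the product of the Lebesgue class on $Y$ and the Plancherel classes of the other factors.
\item The data in \textup{(2)} are obtained as follows. A maximal torus of a generic coadjoint stabilizer of $\sG$ splits $P$ as $\bigoplus_iP_i^{d_i}\oplus\bigoplus_jQ_j^{m_j}$, where the $P_i,Q_j$ are pairwise non-isomorphic, $\ind\End_\bA P_i=1$ and $\ind\End_\bA Q_j>1$. Then $\mX_j=\mX(\End_\bA Q_j)$.
\end{enumerate}
\end{mainA}

Every moduli space of quiver representations of Schur dimension vector occurs, up to birational equivalence, as some $\mX(E)$ (Example~\ref{x63}). So curves are not enough in general. We show, however, that the sharper shape found in \cite{bdf} persists for tubular algebras (Theorem~\ref{t62}).

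\begin{mainB}
If $\bA$ is Dynkinian, Euclidean, or derived equivalent to a tubular canonical algebra, then $\hG$ has a fat subset homeomorphic to
\[
\prod_{i=1}^s\hgl(d_i)\times\big(\mX^{(m)}\times\hgl(1)^m\big)/\sS_m,
\]
with $\mX$ cofinite in $\mP^1$.
\end{mainB}

Our formulation corrects that of \cite{bdf} in two places. First, $\sS_m$ has to permute the characters together with the points. Second, the fat set is said there to be dense in all of $\hG$. For the set constructed there, as for ours, this can fail because of relative property~(T) (Example~\ref{x65}). Density holds in the reduced dual.

The idea is to keep $\sG$ fixed and to carry out Mackey's reduction for whole varieties of characters at once. The characters are recorded by affine subspaces of the coadjoint space, which we call cells. They are studied in Section~1, and their families in Section~2. Section~3 establishes the product structure of the generic family, and Section~4 treats tubular algebras. Section~5 shows that the reduction respects topology and measure, and Section~6 contains the main theorems.

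Several ingredients are borrowed. For a single representation, the reduction to a Heisenberg group is the method of Mackey and Duflo, and the forms in Lemma~\ref{l12} play the role of Duflo's forms of unipotent type. Coadjoint stabilizers of associative algebras were studied by Dergachev \cite{de}. Section~3 imitates Kac's generic decomposition \cite{kac}; see \cite{pa} for a related reduction of coadjoint invariants. Section~4 adapts the one-point extension argument of \cite{bdf}.

We do not determine how the pieces of $\hG$ are glued together, nor whether the varieties $\mX_j$ are rational.

\section{Cells of linear forms}\label{s1}

From now on $E$ is a finite dimensional $\mC$-algebra and $\sG=E^\times$. Linear groups are the case $E=\End_\bA P$. Subalgebras contain $1$. A \emph{torus} is a subalgebra isomorphic to some $\mC^n$, and a \emph{Levi subalgebra} is a subalgebra complementary to the radical. By the Wedderburn--Malcev theorem, every semisimple subalgebra lies in a Levi subalgebra, all Levi subalgebras are conjugate, and so are all maximal tori. For a torus $T$, the superscript $T$ denotes the fixed points of $T^\times$.

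For $\xi\in E^*$ put $\omega_\xi(a,b)=\xi(ab-ba)$. Then
\begin{equation}\label{e11}
\omega_\xi(ab,c)=\omega_\xi(a,bc)+\omega_\xi(b,ca).
\end{equation}
For a subspace $U\subseteq E$, let $U^\xi\subseteq E$ be its orthogonal under $\omega_\xi$, and let $U^\circ\subseteq E^*$ be its annihilator. Thus $\omega_\xi(U,\cdot)=(U^\xi)^\circ$. The kernel $E_\xi$ of $\omega_\xi$ is a subalgebra, and $E_\xi^\times$ is the stabilizer of $\xi$ in $\sG$.

A \emph{cell} is a triple $x=(B,I,f)$, where $B$ is a subalgebra, $I$ is a nilpotent ideal of $B$, $f\in I^*$, and $I^\xi=B$ for every $\xi\in E^*$ extending $f$. We identify $x$ with the affine space of these extensions. It is stable under $B^\times$, and $E_\xi\subseteq B$ for all $\xi\in x$. We write $J=\rad B$, and add the subscript $x$ when necessary.

The cell is \emph{complete} if $J^2\subseteq I$ and the form $f(ab-ba)$ on $J/I$ is non-degenerate. An ideal $K$ of $B$ is \emph{refining} if $K^2\subseteq I\subseteq K$ and $f([K,K])=0$.

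\begin{lemma}\label{l11}
Let $x=(B,I,f)$ be a cell.
\begin{enumerate}
\item Let $K$ be refining, let $f'\in K^*$ extend $f$, and put $B'=\{b\in B\mid f'([b,K])=0\}$. Then $(B',K,f')$ is a cell, and $B'^\times$ is the stabilizer of $f'$ in $B^\times$.
\item Put $Z=\{z\in J\mid zJ+Jz\subseteq I\}$ and $K(x)=\{z\in Z\mid f([z,Z])=0\}$. Then $K(x)$ is refining, and $K(x)=I$ if and only if $x$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi$ extends $f'$, then $K^\xi\subseteq I^\xi=B$, so $K^\xi=B'$. This is a subalgebra by \eqref{e11}, and it contains $K$. An element $g\in B^\times$ fixes $f'$ exactly when $f'(cg)=f'(gc)$ for all $c\in g^{-1}K=K$.

(2) Fix $\xi\in x$ and write $\omega=\omega_\xi$, so that $\omega(B,I)=0$. Clearly $Z$ is an ideal of $B$ and $Z^2\subseteq I\subseteq K(x)$. For $z\in K(x)$, $b\in B$ and $y\in Z$,
\[
\omega(zb,y)=\omega(z,by)+\omega(b,yz)=0,\qquad
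\omega(bz,y)=\omega(b,zy)+\omega(z,yb)=0.
\]
So $K(x)$ is an ideal, and it is refining.

If $J^2\subseteq I$, then $Z=J$ and $K(x)/I$ is the kernel of the form on $J/I$. Otherwise let $k\ge2$ be maximal with $J^k\not\subseteq I$. Then $J^k\subseteq Z$. For $a,b\in J$ and $y\in Z$ we have $by,ya\in I$, so $\omega(ab,y)=0$ by \eqref{e11}. Hence $J^k\subseteq K(x)$ and $K(x)\ne I$.
\end{proof}

\begin{lemma}\label{l12}
Let $x$ be a complete cell, $T$ a maximal torus of $B$, and $x^T_0=\{\xi\in x^T\mid\xi(T)=0\}$.
\begin{enumerate}
\item For every Levi subalgebra $S$ of $B$ there is $\xi\in x$ with $S\subseteq E_\xi$ and $\xi(S)=0$.
\item The set $x_0^T$ is a single orbit of $1+J^T$. For each $\xi\in x_0^T$, the algebra $E_\xi$ contains a Levi subalgebra $S\supseteq T$ of $B$.
\item The set $B^\times x^T$ is dense in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The affine space $\{\xi\in x\mid \xi(S)=0\}$ is non-empty because $S\cap I=0$. The reductive group $S^\times$ acts on it by affine maps, so it has a fixed point.

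(2) Fix a Levi subalgebra $S\supseteq T$ and a form $\xi_0$ as in (1). Then $\xi_0\in x^T_0$. For any $\xi\in x^T_0$ we have $T\subseteq J^\xi\subseteq B$, and $J^\xi\cap J=I$ by completeness. Since $B^T=T\oplus J^T$, this gives $(J^\xi)^T=T\oplus I^T$.

The tangent space at $\xi$ to the orbit of $1+J^T$ is $\omega_\xi(J^T,\cdot)=((J^\xi)^\circ)^T$. It consists of all $T^\times$-fixed forms vanishing on $T+I$, so it is the whole tangent space of the affine space $x^T_0$. Thus all orbits in $x^T_0$ are open, and there is only one. The second assertion follows by conjugating $\xi_0$ and $S$.

(3) Let $\tr$ be the trace of the left regular representation of $E$. Choose $z\in T$ whose centralizer in $S$ is $T$, and put $\xi(a)=\xi_0(a)+\tr(za)$. The added term vanishes on $J$. Hence $\xi\in x^T$ and $J^\xi=J^{\xi_0}=S\oplus I$, so that $I\subseteq B^\xi\subseteq S\oplus I$.

If $s\in S\cap B^\xi$, then $\tr([z,s]s')=\xi([s,s'])=0$ for all $s'\in S$. The trace form is non-degenerate on $S$, so $s\in T$. Therefore $B^\xi\subseteq T+I$. The image of the differential of $B^\times\times x^T\to x$ at $(1,\xi)$ is $(B^\xi)^\circ+(I^\circ)^T$. It contains $(T+I)^\circ+(I^\circ)^T=I^\circ$, so the map is dominant.
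\end{proof}

\section{Families of cells and their charts}\label{s2}

A \emph{family} is a $\sG$-variety $X$, whose points are cells, obtained from the one-point variety $X_0=\{(E,0,0)\}$ by finitely many operations of the following two kinds.
\begin{itemize}
\item \emph{Restriction:} pass to a smooth irreducible locally closed $\sG$-stable subvariety.
\item \emph{Refinement:} given a $\sG$-stable vector subbundle $K\subseteq X\times E$ whose fibres are refining ideals, pass to the affine bundle $X^+\to X$ of all extensions of $f_x$ to $K_x$. Its points are cells by Lemma~\ref{l11}(1).
\end{itemize}
The family is \emph{generic} if all the restrictions used are to open subsets.

The following properties hold by induction. The variety $X$ is smooth and irreducible, the $I_x$ form a vector bundle, and the stabilizer of $x$ is $\sG_x=B_x^\times$. The cells of $X$ are disjoint. Their union $\Omega_X$ is locally closed in $E^*$, and open if $X$ is generic. The map $c:\Omega_X\to X$ sending a form to its cell is an equivariant morphism.

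We call $X$ \emph{complete} if its cells are complete and the $B_x$ and $J_x$ form vector bundles.

\begin{lemma}\label{l21}
Every family has a dense open $\sG$-stable subset which either is complete or admits a refinement with $K\neq I$.
\end{lemma}

\begin{proof}
Locally on $X$ we can choose $\xi\in x$ regularly in $x$. Then $B_x=I_x^\xi$ is the kernel of a map of vector bundles, so the $B_x$ form a subbundle where their dimension is minimal. The same argument applies in turn to $J_x$ (the kernel of the trace form of $B_x$), to $Z_x$ and to $K(x)$. Now use Lemma~\ref{l11}(2).
\end{proof}

A \emph{chart} of a family $X$ consists of a subalgebra $C\subseteq E$, a finite subgroup $\Gamma\subseteq\sG$ normalizing $C$, a smooth $\Gamma$-stable locally closed subvariety $V\subseteq\Omega_X$, and a smooth equivariant surjection $q:V\to Y$ onto a smooth variety on which $\Gamma$ acts freely. We require three conditions.
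\begin{enumerate}
\item[(C1)] $C\subseteq E_\xi$ for all $\xi\in V$. Moreover, either $X$ is complete and $C$ is a Levi subalgebra of $B_{c(\xi)}$ for all $\xi\in V$, or $B_{c(\xi)}=C\oplus I_{c(\xi)}$ for all $\xi\in V$.
\item[(C2)] The map $\sG\times V\to X$, $(g,\xi)\mapsto g\,c(\xi)$, is smooth and surjective.
\item[(C3)] Let $\xi,\xi'\in V$. If $c(\xi')\in\sG c(\xi)$, then $q(\xi')\in\Gamma q(\xi)$. If $q(\xi')=q(\xi)$, then $\xi'=g\xi$ for some $g\in\sG$ centralizing $C$.
\end{enumerate}
In particular, the $\sG$-orbits in $X$ correspond bijectively to the points of $Y/\Gamma$.

\begin{prop}\label{p22}
Every complete family has a dense open $\sG$-stable subset with a chart in which $C$ is a Levi subalgebra and $\Gamma$ is a product of symmetric groups permuting the simple factors of $C$.
\end{prop}

\begin{proof}
A semisimple subalgebra $S\simeq\prod_i\Mat(d_i,\mC)$ with chosen matrix units amounts to a decomposition $E\simeq\bigoplus_iR_i^{d_i}$ of the right regular module. By the Krull--Schmidt theorem there are finitely many such $S$ up to conjugacy. The normalizer of $S$ in $\sG$ is $\Gamma\sZ S^\times$. Here $\sZ=\prod_i\Aut R_i$ is the centralizer of $S$, and $\Gamma$ permutes those summands $R_i^{d_i}$ that have equal $d_i$ and isomorphic $R_i$.

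For $S$ of dimension $\dim B_x/J_x$ put
\[
V_S=\{\xi\in\Omega_X\mid S\subseteq E_\xi,\ \xi(S)=0\}.
\]
If $\xi\in V_S$, then $S$ is a Levi subalgebra of both $B_{c(\xi)}$ and $E_\xi$. By Lemma~\ref{l12}(1), the finitely many constructible sets $\sG c(V_S)$ cover $X$. Fix $S$ for which this set is dense, and a maximal torus $T\subseteq S$.

Let $\xi,\xi'\in V_S$ and $c(\xi')=g\,c(\xi)$. We modify $g$ three times by elements of $B_{c(\xi')}^\times$. Conjugacy of maximal tori lets us assume $gTg^{-1}=T$. Lemma~\ref{l12}(2) then lets us assume $g\xi=\xi'$. Conjugacy of Levi subalgebras in $E_{\xi'}$ lets us assume, keeping $g\xi=\xi'$, that $g$ normalizes $S$. Thus $\xi'\in\Gamma\sZ\xi$.

If $\gamma z\xi=\xi$ with $\gamma\in\Gamma$ and $z\in\sZ$, then $\gamma z\in E_\xi^\times$. This element acts on $S\simeq E_\xi/\rad E_\xi$ by an inner automorphism, so $\gamma=1$.

By Rosenlicht's theorem and generic smoothness, $V_S$ has a smooth dense open $\Gamma\sZ$-stable subset $V$ with a smooth geometric quotient $q:V\to Y=V/\sZ$. The map $\sG\times V\to X$ is dominant, so it is smooth exactly on $\sG\times V'$ for some non-empty open $\Gamma\sZ$-stable $V'\subseteq V$. Replace $V,Y,X$ by $V',q(V'),\sG c(V')$, and take $C=S$.
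\end{proof}

\section{Forms in general position}\label{s3}

Put $E^*_0=\{\xi\in E^*\mid\xi(1)=0\}$. Adding a multiple of $\tr$ to $\xi$ does not change $E_\xi$. Hence general orbits in $E^*_0$ have codimension $\ind E-1$. We fix a dense open stable subset of $E_0^*$ with a smooth geometric quotient, and denote the quotient by $\mX(E)$. If $\ind E=1$, this subset is an open orbit.

Let $T$ be a torus with primitive idempotents $e_1,\dots,e_n$, and put $E_a=e_aEe_a$. Then $(E^*)^T=\prod_aE_a^*$, and we write $\xi=(\xi_a)$ accordingly. Whenever $e_a$ and $e_b$ are conjugate, we identify $E_a$ with $E_b$ by means of a fixed system of matrix units. The normalizer of $T$ is $\sZ\rtimes\Sigma$, where $\sZ=\prod_aE_a^\times$ and $\Sigma$ permutes conjugate idempotents.

Call $a$ \emph{real} if $\ind E_a=1$, and \emph{imaginary} otherwise. Let the real $e_a$ fall into conjugacy classes of sizes $d_1,\dots,d_s$, and the imaginary ones into classes of sizes $m_1,\dots,m_t$. Put $\mX_j=\mX(E_a)$ for $a$ in the $j$-th imaginary class.

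\begin{theorem}\label{t31}
Let $X$ be a complete generic family. There is a torus $T$ conjugate to a maximal torus of $E_\xi$ for all $\xi$ in a dense open subset of $E^*$. With the above notation for this torus, a dense open $\sG$-stable subset of $X$ has a chart in which
\[
C=\prod_i\Mat(d_i,\mC)\times\prod_j\mC^{m_j},\qquad\Gamma=\prod_j\sS_{m_j},
\]
and $Y$ is open and dense in $\prod_j\mX_j^{(m_j)}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p22} we may assume that the Levi subalgebras of all $B_x$ are conjugate in $\sG$. Let $T$ be a maximal torus of one of them. If $\xi\in\Omega_X\cap(E^*)^T$, then $T\subseteq E_\xi\subseteq B_{c(\xi)}$, and by dimension $T$ is maximal in both algebras. By Lemma~\ref{l12}(3), the constructible set $\sG(E^*)^T$ is dense in every cell of $X$, hence in $E^*$. This proves the first claim.

Put $U=\prod_a(E_a)^*_0$. Lemma~\ref{l12}(2) and the conjugacy of maximal tori give two facts. The map $\sG\times(U\cap\Omega_X)\to X$ is surjective. Two elements of $U\cap\Omega_X$ have conjugate cells only if they are conjugate under $\sZ\rtimes\Sigma$.

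Let $U'$ consist of those $\xi\in U\cap\Omega_X$ such that
\begin{itemize}
\item the above map is smooth at $(1,\xi)$;
\item every $\xi_a$ lies in the domain of the quotient map $q_a$ to $\mX(E_a)$;
\item $q_a(\xi_a)\ne q_b(\xi_b)$ whenever $a\ne b$ lie in the same imaginary class.
\end{itemize}
As $\Omega_X$ is open and $\dim\mX_j>0$, the set $U'$ is open and dense in $U$. It is stable under $\sZ\rtimes\Sigma$. Replace $X$ by $\sG c(U')$.

For each real class choose one form in the open orbit. Let $V\subseteq U'$ be the subset where all real components equal the chosen forms. Let $q$ be the product of the $q_a$ over imaginary $a$, and put $Y=q(V)$. This is a dense open subset of $\prod_j\mX_j^{(m_j)}$, and $\Gamma$ acts on it freely. The map $\sZ\times V\to U'$ is smooth and surjective, which gives (C2).

Let $C$ be spanned by $T$ and the matrix units of the real classes. It is centralized by $E_a^\times$ for every imaginary $a$, so (C3) holds.

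It remains to check (C1). Let $\xi\in V$. Its components within a real class are equal, so $C\subseteq E_\xi$. By Lemma~\ref{l12}(2), $E_\xi$ contains a Levi subalgebra $S\supseteq T$ of $B_{c(\xi)}$. Suppose that $e_a\ne e_b$ lie in one simple factor of $S$. Then some element of $S^\times$ normalizes $T$, interchanges $e_a$ and $e_b$, and fixes $\xi$. So $a$ and $b$ are in the same class and $q_a(\xi_a)=q_b(\xi_b)$. By the definition of $U'$ this class is real. Therefore $\dim S\le\dim C$, and the semisimple subalgebra $C$ of $B_{c(\xi)}$ is a Levi subalgebra.
\end{proof}

\begin{corol}\label{c32}
We have $\ind E=\sum_id_i+\sum_jm_j(\dim\mX_j+1)$. Moreover, $t=0$ if and only if $E_\xi$ is a torus for general $\xi$.
\end{corol}

\begin{proof}
The dominant map $\sG\times(E^*)^T\to E^*$ is smooth at $(1,\xi)$ for general $\xi\in(E^*)^T$. This means $E_\xi^\circ+(E^*)^T=E^*$, that is, $E_\xi\subseteq E^T$. Hence $E_\xi=\prod_a(E_a)_{\xi_a}$, and both claims follow.
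\end{proof}

\section{Tilting and tubular algebras}\label{s4}

This section is needed only for Theorem~B. Let $\mL$ be a weighted projective line of domestic or tubular type, and $\cD=\cD^b(\operatorname{coh}\mL)$. Let $\mL_0$ be the set of ordinary (unweighted) points in $\mathbb A^1\subset\mP^1$. We use the following facts from \cite{gl,lm,me}.
\begin{enumerate}
\item[(L1)] The category $\operatorname{coh}\mL$ is hereditary. Every indecomposable object of rank $0$ in $\cD$ is a shift of a torsion sheaf concentrated at one point. Each point carries countably many such objects, and there are no morphisms between objects at different points.
\item[(L2)] At an ordinary point there is one indecomposable sheaf of each length $r$, and its self-extension space has dimension $r$. For $\lambda\in\mL_0$ the simple sheaf $\kS_\lambda$ is the cone of $u-\lambda v:\mathcal O\to\mathcal O(\vec c)$, with $u,v$ fixed. The Euler form satisfies $\langle N,\kS_\lambda\rangle=\rk N=-\langle\kS_\lambda,N\rangle$.
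\item[(L3)] Every indecomposable object with self-extensions is taken to an object of rank $0$ by an autoequivalence of $\cD$.
\end{enumerate}
The derived categories of Euclidean and of tubular canonical algebras are of the form $\cD$, and those of Dynkinian algebras embed fully in such categories.

Let $\cT$ be the class of algebras $E=(\End_\cD R)\op$, where $R\in\cD$ and $\Hom(R,R[k])=0$ for $k\ne0$. By the Happel--Ringel lemma \cite[\S4]{hr}, the non-isomorphic indecomposable summands of $R$ can be ordered into an exceptional sequence. So the quiver of $E$ has no oriented cycles, and $\cD^b(E)=\cD^b(E\text{-mod})$ is equivalent to the thick subcategory generated by $R$ \cite{ke}. The resulting embedding $\cD^b(E)\to\cD$ has a right adjoint \cite{bo}. We use this embedding to regard modules as objects of $\cD$.

Suppose that $E\in\cT$ is not semisimple. Then
\[
E=\begin{pmatrix}\End_\mC U&W\\0&F\end{pmatrix}=H\oplus W,\qquad W=U\otimes W_0\ne0,
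\]
where $H$ is the diagonal part and $W_0$ is a right $F$-module. A form $w\in W^*$ is a linear map $W_0\otimes_FF\to U^*$. So it defines a module $M(w)=(U^*,w,F)$ over the Morita equivalent algebra $\left(\begin{smallmatrix}\mC&W_0\\0&F\end{smallmatrix}\right)$. The isomorphism classes of these modules are the $H^\times$-orbits.

The standard resolution \cite[(1.1)]{bdf} shows that $M(w)$ has projective dimension at most $1$. It also gives an exact sequence
\begin{equation}\label{e41}
0\to(\End M(w))\op\to H\to W^*\to\Ext^1(M(w),M(w))\to0,
\end{equation}
whose middle arrow is the differential of the orbit map. The same holds for $H_e=eHe$ and $W_e=eWe$, for any idempotent $e\in H$. The class of $M(w)$ in the Grothendieck group does not depend on $w\in W_e^*$.

\begin{lemma}\label{l41}
Suppose that $H_e^\times$ has no open orbit in $W_e^*$, and that $M(w)$ is indecomposable of rank $0$ for general $w\in W_e^*$. Then there are an integer $k$, a dense open $H_e^\times$-stable set $O\subseteq W^*_e$, and a smooth morphism $\lambda:O\to\mL_0$ such that $M(w)\simeq\kS_{\lambda(w)}[k]$ for all $w\in O$.
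\end{lemma}

\begin{proof}
By (L1), for $w$ in a dense open stable set $O$ the object $M(w)$ is concentrated at one point $\lambda(w)$. Each fibre of $\lambda$ is a countable union of orbits, none of them dense.

Apply the right adjoint of the embedding to $u$ and $v$, and use the standard resolution of $M(w)$. This computes $\operatorname{RHom}(M(w),\kS_\lambda)$ by a bounded complex of fixed finite dimensional spaces, with differential polynomial in $(w,\lambda)$. The subset of $O\times\mL_0$ where this complex is not acyclic is closed, and it is the graph of $\lambda$ over $\mL_0$.

An irreducible complex variety is not a countable union of subvarieties of smaller dimension. So this graph dominates $O$, and after shrinking $O$ the map $\lambda$ is a non-constant morphism to $\mL_0$. For the same reason its fibres, which are hypersurfaces, contain orbits of codimension $1$. Hence general orbits have codimension $1$. By \eqref{e41} and (L2), a general $M(w)$ is a shift of $\kS_{\lambda(w)}$. By semicontinuity and generic smoothness, we may shrink $O$ so that the shift is constant and $\lambda$ is smooth.
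\end{proof}

\begin{theorem}\label{t42}
Let $E\in\cT$ be non-semisimple. Some generic family has a chart with $C=E'\times\mC^m$, $Y=\mX^{(m)}$ and $\Gamma=\sS_m$. Here $\mX$ is cofinite in $\mP^1$, the algebra $E'$ belongs to $\cT$ or is zero, $\dim E'<\dim E$, and $\Gamma$ centralizes $E'$ and permutes the factors $\mC$. If $m>0$, then $\cD^b(E)$ has uncountably many isomorphism classes of objects and $\cD^b(E')$ only countably many.
\end{theorem}

\begin{proof}
Refining $X_0$ by $W$ gives the family $W^*$. We embed $W^*$ in $E^*$ as the forms vanishing on $H$. By \eqref{e41}, $B_w=H_w\oplus W$, where $H_w=(\End M(w))\op\subseteq E_w$.

Choose a torus $T\subseteq H$ of maximal dimension such that $H^\times(W^*)^T$ is dense in $W^*$. Let $e_a$ be its primitive idempotents, and write $H_a,W_a$ for $H_{e_a},W_{e_a}$. For $w=(w_a)\in(W^*)^T$ we have $M(w)=\bigoplus_aM(w_a)$. A general $M(w_a)$ is indecomposable: otherwise, since $H_a$ has finitely many conjugacy classes of idempotents, $T$ could be enlarged. By \eqref{e41}, the map $H^\times\times(W^*)^T\to W^*$ is smooth at $(1,w)$ if and only if
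\begin{equation}\label{e42}
\Ext^1(M(w_a),M(w_b))=0\quad\text{for all }a\ne b.
\end{equation}
So \eqref{e42} holds for general $w$.

Number the idempotents so that $W_a^*$ has no open orbit exactly for $a\le m$. For $b>m$ fix $w_b$ in the open orbit, and put $R'=\bigoplus_{b>m}M(w_b)$. This module has no self-extensions, so $E'=(\End R')\op$ lies in $\cT$ or is zero. Also $\dim E'\le\dim H<\dim E$. If $m=0$, we take for $X$ the open orbit of $W^*$, and $V=\{(w_b)\}$.

Let $m>0$. By (L3) we may change the embedding so that $\rk M(w_1)=0$. By Lemma~\ref{l41} and a shift, we may assume that a general $M(w_1)$ is some $\kS_\lambda$. For general $w$ and $b\ne1$, (L2) and \eqref{e42} give
\[
\dim\Hom(M(w_b),\kS_\lambda)=\rk M(w_b)=-\dim\Hom(\kS_\lambda,M(w_b)).
\]
So all the ranks vanish. Having no self-extensions, $R'$ is concentrated at the finitely many weighted points. This proves the countability claims.

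Lemma~\ref{l41} now applies to every $a\le m$. The images of the resulting maps $\lambda$ are cofinite, so they have a common point. Two different shifts of a non-zero object cannot both be modules. Hence all the integers $k$ vanish, and $M(w_a)\simeq M(w_1)$ for suitable $w_a,w_1$. It follows that $e_1,\dots,e_m$ are conjugate in $H$. Identify the spaces $W_a^*$, $a\le m$, by matrix units, and use for all of them the same map $\lambda:O\to\mX=\lambda(O)$. Its fibres are single orbits.

Let $V$ consist of those $w$ whose components with $b>m$ are the fixed ones, and for which $w_1,\dots,w_m\in O$ have distinct images in $\mX$. Let $q:V\to\mX^{(m)}$ be given by these images. For $w\in V$,
\[
M(w)\simeq R'\oplus\kS_{\lambda(w_1)}\oplus\dots\oplus\kS_{\lambda(w_m)}.
\]
By (L1), $H_w=E'\times\mC^m$ and \eqref{e42} holds. So $\sG\times V\to W^*$ is smooth, and we take its image for $X$. This gives (C1) and (C2). Condition (C3) follows from the Krull--Schmidt theorem and the description of the fibres of $\lambda$.
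\end{proof}

\section{Mackey reduction in families}\label{s5}

In this section varieties carry the classical topology. Put $\psi(z)=e^{2\pi i\operatorname{Re}z}$. A cell $x$ defines a character $\chi_x(\exp a)=\psi(f_x(a))$ of the group $\sN_x=1+I_x$. It is invariant under $B_x^\times$.

For a family $X$, let $C^*(\sG,X)=C_0(X)\rtimes\sG$ be the full crossed product. The orbits in $X$ are locally closed. So, by the Mackey--Glimm theorem \cite{gli,wi}, induction identifies the spectrum of this algebra with the set of conjugacy classes of pairs $(x,\rho)$, where $x\in X$ and $\rho\in\hG_x$. Let $\cR(X)$ be the subspace of those pairs for which $\rho|_{\sN_x}$ is a multiple of $\chi_x$. Then $\cR(X_0)=\hG$. If $X'\subseteq X$ is invariant and open, or locally closed, then $C^*(\sG,X')$ is an ideal, or a subquotient, of $C^*(\sG,X)$. So $\cR(X')$ is an open, or locally closed, subspace of $\cR(X)$.

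We shall use the following remark twice.
\begin{enumerate}
\item[$(*)$] Suppose that each of two $C^*$-algebras acts on the same collection of Hilbert spaces $(\mathcal H_\alpha)$ by pairwise inequivalent irreducible representations. If their images in $\prod_\alpha\mathcal B(\mathcal H_\alpha)$ coincide, then the two spectra induce the same topology on the index set.
\end{enumerate}
Indeed, both topologies are induced from the spectrum of the common quotient.

\begin{prop}\label{p51}
Let $p:X^+\to X$ be a refinement. Then
\[
(y,\rho)\mapsto\big(p(y),\Ind_{\sG_y}^{\sG_{p(y)}}\rho\big)
\]
is a homeomorphism $\cR(X^+)\to\cR(X)$.
\end{prop}

\begin{proof}
The group $(1+K_x)/\ker\chi_x$ is abelian and normal in $\sG_x/\ker\chi_x$. Its characters extending $\chi_x$ are the $\chi_y$ with $p(y)=x$, and their $\sG_x$-orbits are locally closed. So the map is bijective by Mackey's theorem \cite{ma}.

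The representation $\Pi$ of $C^*(\sG,X^+)$ attached to $(y,\rho)$ acts on functions $\phi$ on $\sG$ with $\phi(kh)=\delta(h)\rho(h)^{-1}\phi(k)$ for $h\in\sG_y$. Here $\delta$ is the usual modular factor, which is trivial on $\sN_y$. The action is
\[
(\Pi(F)\phi)(k)=\int_\sG F(g,ky)\,\phi(g^{-1}k)\,dg.
\]
By induction in stages, the corresponding representation $\Pi'$ of $C^*(\sG,X)$ acts on the same space, by the same formula with $p(ky)$ in place of $ky$.

Choose Haar measures on the groups $1+K_x$ continuously in $x$. Let $a$ be a compactly supported continuous function on the bundle of these groups, and let $F\in C_c(\sG\times X)$. Put
\begin{align*}
(a*F)(g,x)&=\int_{1+K_x} a(x,n)F(n^{-1}g,x)\,dn,\\
\hat a(y)&=\int_{\sN_y} a(p(y),n)\chi_y(n)\,dn.
\end{align*}
For $n\in\sN_{ky}$ we have $\phi(g^{-1}n^{-1}k)=\chi_{ky}(n)\phi(g^{-1}k)$. The substitution $g\mapsto ng$ therefore gives
\[
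\Pi'(a*F)=\Pi(\hat aF),\qquad\text{where }(\hat aF)(g,y)=\hat a(y)F(g,p(y)).
\]

Letting $a$ run through an approximate identity, we see that the elements $a*F$ span a dense subspace of $C^*(\sG,X)$. The function $\hat a$ is a fibrewise Fourier transform, restricted to the closed subset $X^+$ of the dual bundle $K^*$. Such functions lie in $C_0(X^+)$ and are dense there. So the elements $\hat aF$ span a dense subspace of $C^*(\sG,X^+)$. Now apply $(*)$.
\end{proof}

It follows that, for every family $X$, the map $(x,\rho)\mapsto\Ind_{\sG_x}^\sG\rho$ is a homeomorphism of $\cR(X)$ onto a locally closed subset $\hG(X)\subseteq\hG$. This subset is open if $X$ is generic, and it does not change under refinement.

\begin{prop}\label{p52}
If $X$ has a chart and $\sL=C^\times$, then $\hG(X)$ is homeomorphic to $(Y\times\hL)/\Gamma$.
\end{prop}

\begin{proof}
Let $\xi\in V$ and $x=c(\xi)$. Put $D_x=J_x$ in the first case of (C1), and $D_x=I_x$ in the second. Then $\sG_x=\sL\ltimes(1+D_x)$, and $\Theta_x=D_x/I_x$ is a complex symplectic $\sL$-module, possibly zero.

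Let $\mathsf u$ be the Schr\"odinger representation of $\Theta_x$, so that
\[
\mathsf u(v)\mathsf u(v')=\psi\big(\tfrac12\omega_\xi(v,v')\big)\mathsf u(v+v').
\]
The group $\mathrm{Sp}(\Theta_x)$ is simply connected and perfect. So it has a unique unitary representation $\mathsf w$ with $\mathsf w(g)\mathsf u(v)\mathsf w(g)^{-1}=\mathsf u(gv)$ \cite{we}. The form $\xi$ is fixed by $\sL$ and vanishes on $[D_x,I_x]$. Hence, by the Campbell--Hausdorff formula,
\[
\varpi_\xi(l\exp a)=\psi(\xi(a))\,\mathsf w(l)\,\mathsf u(a+I_x)\qquad(l\in\sL,\ a\in D_x)
\]
is a representation of $\sG_x$. By the Stone--von Neumann theorem, $\sigma\mapsto\sigma\otimes\varpi_\xi$ is a bijection from $\hL$ onto the set of $\rho\in\hG_x$ that are multiples of $\chi_x$ on $\sN_x$.

Put $\pi(\xi,\sigma)=\Ind_{\sG_x}^\sG(\sigma\otimes\varpi_\xi)$. The construction is canonical, so $\pi(g\xi,{}^g\sigma)\simeq\pi(\xi,\sigma)$ whenever $g$ normalizes $C$. By (C2), (C3) and the freeness of the $\Gamma$-action, $\pi$ induces a bijection $(Y\times\hL)/\Gamma\to\hG(X)$. It remains to prove that $O\times\hL\to\cR(X)$ is an open embedding for all small open $O\subseteq Y$.

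Take $O$ disjoint from its other $\Gamma$-translates and admitting a holomorphic section $y\mapsto\xi_y$ of $q$. Write $x_y=c(\xi_y)$. The map $\sG\times O\to X$, $(g,y)\mapsto gx_y$, is a submersion, because the fibres of $q$ lie in $\sG$-orbits. Its image $X_O$ is open, and each orbit in $X_O$ contains $x_y$ for exactly one $y\in O$. Thus $\sG\times O$ is an equivalence between the transformation groupoid $\sG\ltimes X_O$ and the smooth group bundle $\kG=\{(y,h)\mid h\in\sG_{x_y}\}$. Equivalent second countable locally compact groupoids with Haar systems have Morita equivalent $C^*$-algebras \cite[Theorem~2.8]{mrw}. So induction is a homeomorphism from the spectrum of $C^*(\kG)$ onto that of $C^*(\sG,X_O)$.

After shrinking $O$, we may identify all $\Theta_{x_y}$ continuously with one symplectic $\sL$-module $\Theta$. Indeed, if they are non-zero then $\sL$ is reductive, so they form a locally trivial bundle of $\sL$-modules. In a trivialization the forms are $\omega(A_y\,\cdot,\cdot)$, with $A_y$ equivariant, $\omega$-self-adjoint and close to $1$. Then $A_y^{1/2}$ gives the identification.

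Choose also continuous linear splittings $D_{x_y}=\Theta\oplus I_{x_y}$. A function $F\in C_c(\kG)$ acts in $\sigma\otimes\varpi_{\xi_y}$ as $\int_\sL\sigma(l)\otimes k_F(y,l)\,dl$, where
\begin{align*}
k_F(y,l)&=\mathsf w(l)\int_\Theta\bar F(y,l,v)\,\mathsf u(v)\,dv,\\
\bar F(y,l,v)&=\int_{I_{x_y}}F\big(y,l\exp(v+b)\big)\,\psi(\xi_y(v+b))\,db.
\end{align*}
Here $\bar F$ runs through all of $C_c(O\times\sL\times\Theta)$. The operators $\int h(v)\mathsf u(v)\,dv$ with $h\in C_c(\Theta)$ form a dense subspace of the algebra $\kK$ of compact operators. Multiplication by $\mathsf w(l)$ is an isometric bijection of $L^1(\sL,C_0(O,\kK))$. So the $k_F$ are dense in this space. By $(*)$, the topology induced on $O\times\hL$ by $C^*(\kG)$ is that of the spectrum of $C^*(\sL)\otimes C_0(O,\kK)$. This is the product topology.
\end{proof}

\begin{prop}\label{p53}
If moreover $X$ is generic, then $\hG(X)$ is fat. The class of $\mu_\sG$ is the image of the product of the Lebesgue class on $Y$ and the class of $\mu_\sL$.
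\end{prop}

\begin{proof}
For a refinement, Fourier analysis on $K_x/I_x$ gives $\Ind_{\sN_x}^{1+K_x}\chi_x\simeq\int^\oplus_{p^{-1}(x)}\chi_y\,dy$. Proper subvarieties are Lebesgue null. So, by induction on the construction of $X$, the regular representation of $\sG$ is $\int_X^\oplus\Ind_{\sN_x}^\sG\chi_x\,dx$.

Let $x=c(\xi)$ with $\xi\in V$. The representation $\Ind_{\sN_x}^{1+D_x}\chi_x$ is a multiple of $\varpi_\xi|_{1+D_x}$. So $\Ind_{\sN_x}^{\sG_x}\chi_x$ is a multiple of the tensor product of $\varpi_\xi$ and the regular representation of $\sL$. Hence $\Ind_{\sN_x}^\sG\chi_x$ is quasi-equivalent to $\int^\oplus\pi(\xi,\sigma)\,d\mu_\sL(\sigma)$.

A Borel set $\Delta\subseteq\hG$ is $\mu_\sG$-null if and only if its spectral projection in the regular representation vanishes, and spectral projections are compatible with direct integrals. By (C2) and the smoothness of $q$, an invariant Borel subset of $X$ is null if and only if the corresponding subset of $Y$ is null. So $\Delta$ is null if and only if its preimage in $Y\times\hL$ is null.
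\end{proof}

\section{Dual spaces of linear groups}\label{s6}

\begin{theorem}\label{t61}
Theorem~A holds. It remains true for $\sG=\Aut_\bA P$ with $P$ any finite dimensional $\bA$-module.
\end{theorem}

\begin{proof}
Put $E=\End_\bA P$. We claim that, for every family $X$, the set $\hG(X)$ is a finite disjoint union of sets $\hG(X')$, where each $X'$ has a chart as in Proposition~\ref{p22}. We also claim that, if $X$ is generic, one of the $X'$ can be taken generic with the chart of Theorem~\ref{t31}.

We use induction on the pair $(\dim E-\dim I_x,\ \dim X)$, ordered lexicographically. Take the open subset $X_1\subseteq X$ given by Lemma~\ref{l21}. If it is complete, shrink it so that it has a chart, using Theorem~\ref{t31} in the generic case and Proposition~\ref{p22} otherwise. If it is not complete, then $\hG(X_1)=\hG(X_1^+)$ for a refinement with larger $I$, and the induction hypothesis applies. Since $\sG$ is connected, $X\setminus X_1$ is a finite disjoint union of smooth irreducible locally closed invariant subvarieties. They have smaller dimension, so the induction hypothesis applies to them as well. This proves the claims.

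Now take $X=X_0$. Proposition~\ref{p52} gives (1). Together with Proposition~\ref{p53} and Theorem~\ref{t31}, it gives (2). For (3), note that $E_a=\End_\bA(e_aP)$, and that $e_a$ and $e_b$ are conjugate if and only if $e_aP\simeq e_bP$.
\end{proof}

\begin{theorem}\label{t62}
The conclusion of Theorem~B holds for $\sG=E^\times$ whenever $E\in\cT$. In particular, Theorem~B holds. If $\cD^b(E)$ has only countably many isomorphism classes of objects, one can take $m=0$.
\end{theorem}

\begin{proof}
We use induction on $\dim E$, the semisimple case being trivial. Otherwise Theorem~\ref{t42} and Propositions~\ref{p52} and~\ref{p53} give a fat subset
\[
\widehat{E'^\times}\times\big(\mX^{(m)}\times\hgl(1)^m\big)/\sS_m.
\]
By Proposition~\ref{p53}, it stays fat when the first factor is replaced by the fat subset given by the induction hypothesis. If $m>0$, then $\cD^b(E')$ has countably many classes, so no second configuration space appears. If $\cD^b(E)$ has countably many classes, then $m=0$, and its subcategory $\cD^b(E')$ has countably many classes too. This completes the induction.

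For $\bA$ as in Theorem~B, the algebra $(\End_\bA P)\op$ belongs to $\cT$, and its unit group is isomorphic to $\gl(P,\bA)$.
\end{proof}

\begin{example}\label{x63}
Let $\bA$ be the path algebra of any finite quiver modulo all paths of length $2$. Let $\mathbf d=(d_i)$ be the vector of multiplicities of the indecomposable projectives in $P$. Then $E=H\oplus W$, where $H=\prod_i\Mat(d_i,\mC)$ and $W=\rad E$. With a suitable convention on orientation, $W^*$ is the space of representations of the quiver of dimension vector $\mathbf d$.

Suppose that $\mathbf d$ is a Schur root, so that a general representation has only scalar endomorphisms. A general cell of the refinement by $W$ is $(\mC\oplus W,W,w)$, and it is complete. So $T=\mC$, and by Lemma~\ref{l12}(2) the variety $\mX(E)$ is birational to the moduli space $W^*/H^\times$. Thus $\tG\simeq Y\times\hgl(1)$, with $Y$ birational to this moduli space. For the quiver with two vertices and three parallel arrows and $\mathbf d=(n,n)$, we get $\dim Y=n^2+1$.
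\end{example}

\begin{example}\label{x64}
Let $\bA=\mC\langle a,b\rangle/(a^2,b^2,ba-\kappa ab)$ with $\kappa\ne0,1$, and let $\sG=\gl(m,\bA)$. Refine $X_0$ by $K=\Mat(m,\mC)ab$, and identify $K^*$ with $\Mat(m,\mC)$ by the trace. At a diagonal matrix with distinct entries $\lambda_i$, the algebra $B$ is the sum of the diagonal torus and $J=\rad E$. The form on $J/K$ pairs $ae_{ij}$ with $be_{ji}$, with value $\lambda_i-\kappa\lambda_j$. We obtain a chart, and a fat set $(Y\times\hgl(1)^m)/\sS_m$, with
\[
Y=\{\lambda\in\mC^{(m)}\mid\lambda_i\ne\kappa\lambda_j\text{ for all }i,j\}.
\]
So the construction may remove more than the diagonals from a power of $\mX_j$.
\end{example}

\begin{example}\label{x65}
Let $\sG\subset\gl(3,\mC)$ be the block triangular group with blocks of sizes $1$ and $2$, and let $\sN\simeq\mC^2$ be its unipotent radical. It is a linear group over the path algebra of $\mathrm A_2$, and also over that of $\tilde{\mathrm D}_4$. The fat set constructed in \cite{bdf}, like ours, consists of representations without non-zero $\sN$-fixed vectors. The pair $(\mathrm{SL}(2,\mC)\ltimes\sN,\sN)$ has property~(T) \cite[\S1.4]{bhv}. So the direct sum of these representations has no almost invariant vectors. Hence the trivial representation is not in the closure of the fat set.
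\end{example}

\end{document}
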